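\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Exact theory of symmetry breaking, and instability of unitary
vortices, in a trapped two-component system with repulsive interactions
and linear coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two linearly coupled fields in a harmonic-oscillator (HO) trap may undergo
spontaneous symmetry breaking (SSB) if the ratio $\gamma$ of their cross-
and self-repulsion exceeds unity. This effect is known from the
Thomas-Fermi approximation (TFA) and from simulations. We treat it
rigorously in the full Gross-Pitaevskii equations, for ground states (GSs)
in one, two and three dimensions and for planar vortices of any charge $S$.
For every norm and every coupling constant there is exactly one critical
$\gamma$. The bifurcation is always supercritical, and it creates a single
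mirror pair of states, whose branch has no folds. The TFA always
underestimates the critical chemical potential. For the GSs its error is
enclosed between two explicit and sharp bounds, and for all $S$ the leading
correction to the critical norm is found in closed form. Symmetry-broken
vortices with $S=1$ were reported to be completely stable. We prove that,
for every value of the linear coupling, they are unstable in an open region
of parameters. At weak coupling their stability is decided by an explicit
cubic polynomial: the branch is born unstable if
$|\gamma-3/2|<\sqrt{2}/4$, and it is spectrally stable at any given
asymmetry if $\gamma\geq 3/2+\sqrt{2}/4$.
\end{abstract}

\maketitle

\section{Introduction and the model}

Linear coupling between two wave fields favors their equal population,
while their mutual repulsion, if it exceeds the self-repulsion, favors an
imbalance. This competition leads to spontaneous symmetry breaking (SSB) in
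Rabi-coupled binary Bose-Einstein condensates (BECs) \cite{Abad}, where it
has been observed as a ferromagnetic transition \cite{Cominotti}. The same
equations govern two circular polarizations of light in a birefringent
defocusing waveguide.

For a harmonic-oscillator (HO) trap, the closest work is that of Sakaguchi
and Malomed \cite{SM}. Using the Thomas-Fermi approximation (TFA), they
estimated the SSB threshold for one- and two-dimensional (1D and 2D) ground
states (GSs) and for vortices. From simulations they concluded that the
bifurcation is supercritical, and that asymmetric GSs and unitary vortices
are completely stable. Related TFA and numerical studies are Refs.
\cite{Abad,AM}. On the rigorous side, Bao and Cai \cite{BaoCai} proved
existence of GSs, and their uniqueness for a positive semidefinite matrix
of nonlinear coefficients, a condition which excludes SSB. Without the
linear coupling, each component keeps its norm, and the transition is a
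different one, namely spatial demixing. It has been analyzed rigorously in
Ref. \cite{CPS}, and by asymptotic and numerical methods in Ref.
\cite{Liu}. Splitting of two-component unitary vortices was found
numerically in the absence of the linear coupling \cite{Kuo} (see also Ref.
\cite{Skryabin}), and unstable vortices occur in linearly coupled traps
with attraction \cite{Chen}.

The aim of this work is to replace the approximate picture of Ref.
\cite{SM} by an exact one, valid for all values of the parameters and also
in 3D. We confirm the character of the bifurcation, correct the threshold,
and show that the complete stability of the unitary vortices does not hold.
No numerical computations are used.

The coupled Gross-Pitaevskii equations (GPEs) in dimension $d=1,2,3$ are,
in oscillator units,
\begin{equation}
i\frac{\partial \phi_j}{\partial t}=-\frac12\nabla^2\phi_j+\frac{r^2}{2}\phi_j
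+\left(|\phi_j|^2+\gamma|\phi_{3-j}|^2\right)\phi_j-\epsilon\phi_{3-j},
\quad j=1,2,  \label{GPE}
\end{equation}
with $\gamma>1$ and $\epsilon>0$. They conserve the energy and the norm
$N$. The norm and the asymmetry are
\begin{equation}
N=\int\left(|\phi_1|^2+|\phi_2|^2\right),\qquad
R=\frac1N\int\left(|\phi_1|^2-|\phi_2|^2\right),
\end{equation}
with integrals over the whole space. In Ref. \cite{SM} the coupling is
scaled to $1$ and the mass $m$ is a free parameter. The correspondence is
$\epsilon=\sqrt m$, our norm being theirs times $m^{(d+2)/4}$. Thus their
main case, $m=1$, is $\epsilon=1$.

Stationary states are $\phi_j=e^{-i\mu t+iS\theta}\varphi_j$. By
\textit{fundamental states} we mean, for $S=0$, the GSs, i.e., minimizers
of the energy among all fields of norm $N$. For $d=2$ and $S\geq1$, we mean
minimizers among fields of norm $N$ with $\varphi_j=\varphi_j(r)$. We write
\begin{equation}
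H_S=-\frac12\nabla^2+V,\qquad V=\frac{r^2}{2}+\frac{S^2}{2r^2},\qquad
E_S=S+\frac d2,
\end{equation}
where $E_S$ is the lowest eigenvalue of $H_S$. Further, $\lambda_1(A)$ is
the lowest eigenvalue of an operator $A$, $(\cdot,\cdot)$ is the $L^2$
product, $\langle F\rangle_f=\int Ff^2/\int f^2$, and a prime stands for
$d/dr$.

The following standard facts are used freely. The sum of $H_S$ and a
bounded potential has compact resolvent, and its domain embeds in
$L^\infty$. Its lowest eigenvalue is simple, and is the only one with a
positive eigenfunction. Radial profiles are analytic at $r>0$. Together
with their derivatives with respect to $\mu$, they behave as $r^S$ times a
smooth function of $r^2$ at the origin, and they decay, with their
$r$-derivatives, faster than any power.

Section 2 establishes the bifurcation diagram for GSs and vortices. The
threshold is evaluated beyond the TFA in Section 3. Section 4 deals with
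the stability of the vortices, and Section 5 concludes the paper.

\section{Spontaneous symmetry breaking (SSB) of ground states and vortices}

\subsection{The exact criterion}

We pass to the sum and difference of the fields, and define
\begin{equation}
p,q=\frac{\sqrt{\gamma+1}}{2}(\varphi_1\pm\varphi_2),\qquad
k=\frac{\gamma-1}{\gamma+1},\qquad \beta=1-2k,\qquad \nu=\mu+\epsilon .
\end{equation}
Then $0<k<1$, $|\beta|<1$, and $M\equiv\int(|p|^2+|q|^2)=N/(1-k)$. Up to a
positive factor, the energy is
\begin{eqnarray}
E&=&(p,(H_S-\epsilon)p)+(q,(H_S+\epsilon)q)  \notag\\
&&+\int\left[\frac{|p|^4+|q|^4}{2}+\beta|p|^2|q|^2
+2k\left(\mathrm{Im}\,p^*q\right)^2\right].
\end{eqnarray}
As $|\beta|<1$, the new components are miscible. This reversal of
miscibility is known for dressed condensates \cite{Nicklas}. It allows us
to use the classical argument of convexity in the densities
\cite{LSY,ANS}.

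Real stationary solutions $(p_0,q_0)$ obey $L_pp_0=L_qq_0=0$, where
\begin{equation}
L_p=H_S+p_0^2+\beta q_0^2-\nu,\qquad
L_q=H_S+q_0^2+\beta p_0^2-\nu+2\epsilon .  \label{stat}
\end{equation}
For arbitrary complex $p,q$, put $\delta_p=|p|^2-p_0^2$ and
$\delta_q=|q|^2-q_0^2$. Expansion of the quartic terms shows that the value
of $E-\mu M$ at $(p,q)$, minus its value at $(p_0,q_0)$, is exactly
\begin{equation}
(p,L_pp)+(q,L_qq)+\int\left[\frac{\delta_p^2+\delta_q^2}{2}
+\beta\delta_p\delta_q+2k\left(\mathrm{Im}\,p^*q\right)^2\right].
\label{ident}
\end{equation}
If $L_p,L_q\geq0$, this expression is nonnegative, and it vanishes only at
$e^{i\alpha}(p_0,\pm q_0)$ with constant $\alpha$. These are then the only
fundamental states with the given norm. This applies, in particular, to any
solution with $p_0,q_0>0$.

Symmetric states have $q=0$ and $p=w$, where $w$ is the unique positive
solution of
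\begin{equation}
(H_S+\rho-\nu)w=0,\qquad \rho\equiv w^2,\qquad \nu>E_S.  \label{w}
\end{equation}
It is radial. The operator $L_+=H_S+3\rho-\nu$ is positive, hence $w$ is
analytic in $\nu$, with $\partial_\nu w=L_+^{-1}w>0$, and
$M(\nu)=\int\rho$ increases from $0$ to $\infty$. Define
\begin{equation}
\Lambda=\lambda_1(H_S+\beta\rho)-\nu+2\epsilon,  \label{Lambda}
\end{equation}
and let $\psi>0$ be the respective normalized eigenfunction.

If $\Lambda\geq0$, Eq. (\ref{ident}) shows that the symmetric state is the
only fundamental one. If $\Lambda<0$, the trial pair $p=\sqrt{1-t^2}\,w$,
$q=t\sqrt M\psi$ changes the energy by $t^2M\Lambda+O(t^4)<0$, so that the
symmetric state is not a minimizer. A minimizer exists, by compactness in
the trap. Replacing $p$ and $q$, pointwise, by the larger and the smaller
of $|p|$ and $|q|$ does not raise $E$. Hence we may take
$p_0\geq q_0\geq0$, and now $q_0\not\equiv0$. We apply the strong maximum
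principle to $L_qq_0=0$ and to
\begin{equation*}
\left[H_S+p_0^2+(1-\beta)p_0q_0+q_0^2-\nu\right](p_0-q_0)=2\epsilon q_0 .
\end{equation*}
It gives $p_0>q_0>0$, i.e., $\varphi_1>\varphi_2>0$, everywhere except at a
vortex's center. Thus, \textit{SSB occurs if and only if} $\Lambda<0$.

\subsection{The shape and compressibility of the symmetric state}

The criterion does not yet exclude repeated loss and recovery of the
symmetry, because, at fixed $N$, the profile $\rho$ varies with $\gamma$.
To control this variation, we will prove the pointwise bound
\begin{equation}
0<\partial_\nu\rho\leq C_d\quad (r>0),\qquad C_1=C_2=2,\quad C_3=2^{3/2}.
\label{compr}
\end{equation}

First, $\rho$ has a single hump. By Eq. (\ref{w}), $\rho\leq\nu-V$ at a
local maximum and $\rho\geq\nu-V$ at a local minimum. As $V(r)$ is strictly
convex, and increasing if $S=0$, any local minimum with $\rho>0$ would have
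a higher adjacent maximum at a point with larger $V$. This contradicts the
two inequalities. So $\rho$ increases at $r<r_*$ and decreases at $r>r_*$,
with $r_*=0$ for $S=0$. Also, $\rho\leq\nu-\min V=\nu-S$.

Next, let $y=-w'/w$, $\eta=y/r$ and $Y=ry$. We claim that
\begin{equation}
\eta'\geq0,\qquad -S/r\leq y\leq r .  \label{shape}
\end{equation}
The first inequality means that $\ln\rho$ is a concave function of $r^2$.
Equation (\ref{w}) reads $y'+(d-1)y/r=y^2+2(\nu-V-\rho)$. Its derivative
can be written in two ways, the first of which is for $d=2$:
\begin{eqnarray}
G_1'&=&2r^{-3}\rho\left[S^2-Y^2-r^4+2r^2\rho Y\right],\qquad
G_1\equiv\rho Y'/r,  \label{G1}\\
G_2'&=&2r^{d+1}\rho\left[\eta^2+2\rho\eta+S^2r^{-4}-1\right],\qquad
G_2\equiv r^{d+1}\rho\eta'.  \label{G2}
\end{eqnarray}
Suppose that $G_i$ vanishes at the left end of an interval and is negative
inside it, and that its bracket decreases there. The bracket must be
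negative at points arbitrarily close to the left end, hence throughout the
interval. Then $G_i$ keeps decreasing and cannot return to zero.

For $S\geq1$, consider $r<r_*$. Here $Y\leq0$, $Y(0)=-S$, $Y(r_*)=0$ and
$G_1(0)=0$. Wherever $G_1<0$, the bracket in Eq. (\ref{G1}) decreases. If
$G_1$ became negative, $Y$ would therefore decrease all the way to $r_*$,
which is impossible. So $Y$ grows from $-S$ to $0$, and $\eta=Y/r^2$ grows
too.

For any $S$, consider $r>r_*$. Here $\eta\geq0$, $\rho$ decreases,
$G_2(r_*)\geq0$ and $G_2(\infty)=0$. Wherever $G_2<0$, the bracket in Eq.
(\ref{G2}) decreases, so $G_2$ could not return to zero. Hence $G_2\geq0$.
If $\eta$ exceeded $1$ somewhere, $G_2$ would strictly increase from there
on, again contradicting $G_2(\infty)=0$. This proves Eq. (\ref{shape}).

Now let $h=\partial_\nu w/w>0$, so that $\partial_\nu\rho=2\rho h$. The
equation $L_+\partial_\nu w=w$ becomes
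\begin{equation}
J'=r^{d-1}\rho\,(2\rho h-1),\qquad J\equiv\tfrac12r^{d-1}\rho h',\qquad
J(0)=J(\infty)=0 .  \label{J}
\end{equation}
In a maximal interval with $J<0$, the product $\rho h$ passes from values
below $1/2$ to values above $1/2$, while $h$ decreases. So $\rho$ grows
somewhere in it, and the interval begins to the left of $r_*$. In the same
way, a maximal interval with $J>0$ ends to the right of $r_*$. Hence an
interval of the latter type cannot precede one of the former type.

Consequently, for each $r_0$, either $J\geq0$ in the region $I=\{r\geq
r_0\}$, or $J\leq0$ in the region $I=\{r\leq r_0\}$. For $S=0$ the first
alternative always holds. In both cases $h\geq h(r_0)$ in $I$, and
integration of Eq. (\ref{J}) gives $\int_I2\rho^2h\leq\int_I\rho$.
Therefore,
\begin{equation}
\partial_\nu\rho(r_0)\leq\frac{(\sup_I\rho)\int_I\rho}{\int_I\rho^2}
=\frac{\int_0^\infty e^{-t}U(t)\,dt}{\int_0^\infty e^{-t}U(t/2)\,dt},
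\end{equation}
where $U(t)$ is the volume of the part of $I$ in which
$\rho>e^{-t}\sup_I\rho$.

By the concavity of $\ln\rho$, the length of this part, measured in the
variable $r^2$, at most doubles when $t/2$ is replaced by $t$. In 2D this
means $U(t)\leq2U(t/2)$. In 1D the same is true, because $y=r\eta$
increases, so that $\ln\rho$ is concave in $r$ as well. In 3D, a length
$\ell$ corresponds to the volume $2\pi\int_0^\ell(r_0^2+s)^{1/2}ds$, which
grows at most by the factor $2^{3/2}$ when $\ell$ is doubled. Thus Eq.
(\ref{compr}) is proved.

\subsection{The single supercritical bifurcation}

Fix $N$ and $\epsilon$, so that $\nu$ is determined by $M(\nu)=N/(1-k)$.
The Hellmann-Feynman formula gives
\begin{equation}
\frac{d\Lambda}{dk}=-2\langle\rho\rangle_\psi+
\frac{\beta\langle\partial_\nu\rho\rangle_\psi-1}{1-k}\,
\frac{M}{\partial_\nu M}.  \label{dL}
\end{equation}
Since $C_d<3$ and $|\beta|<1$, Eq. (\ref{compr}) implies
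$\beta\langle\partial_\nu\rho\rangle_\psi-1<1+\beta=2(1-k)$. Further,
$L_+w=2w^3$, and the Cauchy-Schwarz inequality yields
\begin{equation*}
M^2\leq(w,L_+w)(w,L_+^{-1}w)=\partial_\nu M\int\rho^2,
\end{equation*}
i.e., $M/\partial_\nu M\leq\langle\rho\rangle_w$. Lastly, $\psi$ and $w$
minimize the Rayleigh quotients of $H_S+\beta\rho$ and $H_S+\rho$. Using
each as a trial function for the other, and adding the inequalities, we
find $\langle\rho\rangle_w\leq\langle\rho\rangle_\psi$. With these three
estimates, Eq. (\ref{dL}) gives
\begin{equation}
d\Lambda/dk<0\qquad\text{for all }0<k<1 .  \label{trans}
\end{equation}
At $k\to0$, $\Lambda\to2\epsilon>0$. At $k\to1$, $\nu\to\infty$ and
$\Lambda\leq E_S-\nu+2\epsilon\to-\infty$. So $\Lambda$ has exactly one
zero, and it is simple.

To construct the branch near this zero, put $q=\sqrt\tau f$ and consider
\begin{gather}
(H_S+p^2+\beta\tau f^2)p=\nu p,\qquad \int p^2=\frac{N}{1-k}-\tau,
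\label{b1}\\
(H_S+\beta p^2+\tau f^2)f=\tilde\nu f,\qquad \int f^2=1 .  \label{b2}
\end{gather}
At $\tau=0$ the solution is $p=w$, $f=\psi$. The Jacobian with respect to
$(p,\nu)$ and $(f,\tilde\nu)$ is block-triangular there. It is invertible,
because $L_+>0$ and the eigenvalue $\tilde\nu$ is simple. Hence the
solution continues analytically in $(k,N,\tau)$. By continuity, $p$ and $f$
remain the lowest eigenfunctions of their operators, so they are positive.

For $\tau>0$ this is a stationary state exactly if
$\Phi\equiv\tilde\nu-\nu+2\epsilon=0$. At $\tau=0$ we have $\Phi=\Lambda$.
Let $\dot p=\partial_\tau p$ there. We multiply the $\tau$-derivative of
Eq. (\ref{b1}) by $2\dot p$ and use $2(w,\dot p)=-1$. Adding the
Hellmann-Feynman formula for Eq. (\ref{b2}), we obtain
\begin{equation}
\partial_\tau\Phi=2(\dot p,(H_S+\rho-\nu)\dot p)
+\int\left[(2w\dot p)^2+2\beta(2w\dot p)\psi^2+\psi^4\right]>0 .
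\end{equation}
Together with Eq. (\ref{trans}), this shows that the root $\tau(k)$ of
$\Phi=0$ passes through zero with a positive slope. The asymmetry is
$R=2\sqrt\tau\,(p,f)/M$.

At any solution with $p_0,q_0>0$, the linearization of Eqs. (\ref{stat})
with respect to real variations $(f_1,f_2)$ has the quadratic form
\begin{equation*}
(f_1,L_pf_1)+(f_2,L_qf_2)
+2\int\left(p_0^2f_1^2+2\beta p_0q_0f_1f_2+q_0^2f_2^2\right)>0 .
\end{equation*}
It is therefore invertible, also after the norm constraint is appended, and
the whole branch is analytic in $\gamma$.

Concerning stability, the GSs form one circle, or two disjoint circles, of
phase rotations, and minimizing sequences are precompact. By the argument
of Cazenave and Lions \cite{CL}, each circle is orbitally stable. For a
symmetric state, small real and imaginary parts of $q$ obey
$\partial_tq_1=Aq_2$ and $\partial_tq_2=-L_qq_1$, where
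$A=H_S+\rho-\nu+2\epsilon>0$. The lowest squared frequency,
$\min(f,L_qf)/(f,A^{-1}f)$, is negative if $\Lambda<0$. We have thus proved
the following.

\textbf{Theorem 1.} \textit{Let $S=0$ and $d\leq3$, or $S\geq1$ and $d=2$.
For all $N,\epsilon>0$ there is a unique $\gamma^{\rm(cr)}\in(1,\infty)$,
analytic in $N$ and $\epsilon$, with these properties (uniqueness being
understood up to a constant phase).}

\textit{(a) For $1<\gamma\leq\gamma^{\rm(cr)}$, the symmetric state is the
only fundamental one. No real stationary solution of norm $N$ has
$\varphi_1>|\varphi_2|$.}

\textit{(b) For $\gamma>\gamma^{\rm(cr)}$, there is exactly one such
solution. It is radial, with $\varphi_1>\varphi_2>0$ at all $r>0$. This
solution and its mirror image are the only fundamental states. They depend
analytically on $\gamma$, and near the threshold}
\begin{equation}
R=c\sqrt{\gamma-\gamma^{\rm(cr)}}
\left[1+O\left(\gamma-\gamma^{\rm(cr)}\right)\right],\qquad c>0 .
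\end{equation}

\textit{(c) The GSs are orbitally stable. For every $S$, the symmetric
state has an exponentially growing mode at $\gamma>\gamma^{\rm(cr)}$.}

Equation (\ref{compr}) also gives $\partial\Lambda/\partial\nu<0$ at fixed
$\gamma>5/3$, for $d\leq2$. For these $\gamma$, which include the optical
case $\gamma=2$, the critical norm is unique too.

\section{The threshold beyond the Thomas-Fermi approximation (TFA)}

\subsection{Sharp bounds}

In our units, the TFA threshold of Ref. \cite{SM} is
$\mu=2\epsilon/(\gamma-1)+S$. To compare it with the exact one, define
$D(k,\nu)$ by
\begin{equation}
2kD=\lambda_1(H_S+\beta\rho)-\beta\nu
=\lambda_1\left[2kH_S+\beta(H_S+\rho-\nu)\right].  \label{D}
\end{equation}
Then $\Lambda=2k(D-\nu)+2\epsilon$, so that at the threshold
\begin{equation}
\nu=\frac{\epsilon}{k}+D,\qquad
\mu^{\rm(cr)}=\frac{2\epsilon}{\gamma-1}+D .  \label{mucr}
\end{equation}

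From $H_S+\rho\geq\nu$ and $\rho\leq\nu-S$ we get
$\lambda_1(H_S+\beta\rho)>\nu-2k(\nu-S)$, i.e., $D>S$. Further, at fixed
$\nu$ the eigenvalue $\lambda_1(H_S+\beta\rho)$ is strictly concave in
$\beta$. It equals $E_S$ at $\beta=0$ and $\nu$ at $\beta=1$. Comparison
with the straight line through these values shows that $D-E_S$ has the sign
of $\beta$, which is the sign of $3-\gamma$.

For a bound on the other side, we use the identity
$(f,(H_S+\rho-\nu)f)=\frac12\int(f'+yf)^2$. Completing the square in Eq.
(\ref{D}), we find
\begin{equation}
4kD=\min_f\int\left[(f'+\beta yf)^2+2k\,(2V+\beta y^2)f^2\right],
\label{var}
\end{equation}
the minimum being taken over radial $f$ with $\int f^2=1$. Let $S=0$ and
$a=\sqrt{2k}$. As $\int2rff'=-d$, Eq. (\ref{var}) is equivalent to
\begin{equation}
4kD=ad+\min_f\int\left[(f'+\beta yf+arf)^2-a\beta\,y\,(2r-ay)f^2\right].
\end{equation}
By Eq. (\ref{shape}) and $a<2$, the product $y(2r-ay)$ is positive almost
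everywhere. If $\beta<0$, the minimum is therefore positive. If $\beta>0$,
it is negative, since $f\propto w^\beta e^{-ar^2/2}$ annihilates the
square. Thus $D-d/(2a)$ has the sign of $\gamma-3$.

\subsection{The limits of strong and weak coupling}

We fix $k$, allow any $S$, and let $\nu\to\infty$. First,
\begin{equation}
\rho/\nu\to1,\qquad y\to0\qquad\text{locally uniformly at }r>0 .
\label{flat}
\end{equation}
Indeed, take a ball which avoids the origin, with center $x_0$. Let $f$ be
the lowest Dirichlet eigenfunction of $-\nabla^2/2$ in it, with eigenvalue
$\lambda_B$. At the point $x_1$ where $f/w$ is largest, one has
$\nabla^2f/f\leq\nabla^2w/w$, i.e., $\rho(x_1)\geq\nu-V(x_1)-\lambda_B$. As
$f$ is largest at the center, $\rho(x_0)\geq\rho(x_1)$. With $\rho\leq\nu$,
this proves the first limit. The second one follows because the functions
$\ln(\rho/\nu)$ are concave in $r^2$, so their derivatives converge too.

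By Eq. (\ref{shape}), $y^2\leq2V$. Hence, for fixed $f$, the functional in
Eq. (\ref{var}) tends, by dominated convergence, to
$\int(f'^2+4kVf^2)$. The minimum of this oscillator functional is $4kS+ad$,
attained at $f\propto r^{aS}e^{-ar^2/2}$. This bounds $\limsup 4kD$ from
above.

Conversely, $2V+\beta y^2\geq2(1-|\beta|)V$. For the minimizers of Eq.
(\ref{var}), this bounds $\int Vf^2$, then $\int y^2f^2$, and then
$\int f'^2$. A subsequence converges strongly in $L^2$ and weakly in the
energy space. Equation (\ref{flat}) and weak lower semicontinuity on
compact subsets of $r>0$ give the same bound for $\liminf 4kD$ from below.
Therefore
\begin{equation}
D\to D_\infty\equiv S+\frac d2\sqrt{\frac{\gamma+1}{2(\gamma-1)}} .
\label{Dinf}
\end{equation}

The function $\Lambda-2\epsilon$ is continuous in $\nu$, and it is
negative, being at most $-2k\langle\rho\rangle_w$. It tends to $0$ at
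$\nu\to E_S$ and, by Eq. (\ref{Dinf}), to $-\infty$ at $\nu\to\infty$. So
critical points exist for all $\gamma>1$ and $\epsilon>0$. They satisfy
$\nu\to\infty$ at $\epsilon\to\infty$. At $\epsilon\to0$ they satisfy
$\nu\to E_S$, and then $D=\nu-\epsilon/k\to E_S$.

It remains to convert $\nu$ into the norm. Let
$T(f)=\frac12\int(f'^2+S^2f^2/r^2)$. By Eq. (\ref{ident}), $w$ maximizes
$\int[(\nu-r^2/2)f^2-f^4/2]-T(f)$. By Eq. (\ref{w}), the maximum is
$Q=\frac12\int\rho^2$. Pointwise maximization gives
\begin{equation*}
Q+T(w)\leq Q_{\rm TF}\equiv\tfrac12\int(\nu-r^2/2)_+^2 .
\end{equation*}
As a trial function we take $\sqrt\nu F(r/\sqrt\nu)$. Here
$F(s)=(1-s^2/2)_+^{1/2}$, cut off linearly within a distance $\delta$ from
the edge and, if $S\geq1$, from the origin. It gives
\begin{equation*}
Q_{\rm TF}-Q\leq{\rm const}\cdot\nu^{d/2}\left(\nu^2\delta^2+|\ln\delta|\right).
\end{equation*}
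With $\delta=1/\nu$, both $T(w)$ and $Q_{\rm TF}-Q$ are
$O(\nu^{d/2}\ln\nu)$. The virial identity for Eq. (\ref{w}), $\nu
M=2T(w)+(2+d/2)Q$, then yields
\begin{equation*}
M=c_d\,\nu^{1+d/2}\left[1+O(\nu^{-2}\ln\nu)\right],\qquad
c_1=\frac{4\sqrt2}{3},\quad c_2=\pi,\quad c_3=\frac{16\sqrt2\,\pi}{15}.
\end{equation*}
Combining this with $N=(1-k)M$ and Eq. (\ref{mucr}), we arrive at the
second result.

\textbf{Theorem 2.} \textit{At any SSB point, let
$D=\mu^{\rm(cr)}-2\epsilon/(\gamma-1)$.}

\textit{(a) One always has $D>S$, so the TFA underestimates
$\mu^{\rm(cr)}$. The difference $D-S-d/2$ has the sign of $3-\gamma$, and
vanishes at $\gamma=3$.}

\textit{(b) For GSs with $\gamma\neq3$ and any $\epsilon$, $D$ lies
strictly between}
\begin{equation}
\frac d2\qquad\text{\textit{and}}\qquad
\frac d2\sqrt{\frac{\gamma+1}{2(\gamma-1)}} .
\end{equation}

\textit{(c) For any fixed $\gamma$ and $S$, $D\to S+d/2$ at $\epsilon\to0$,
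and $D\to D_\infty$ at $\epsilon\to\infty$. Hence both bounds in (b) are
sharp. At $\epsilon\to\infty$, every critical norm satisfies}
\begin{equation}
N=\frac{2c_d}{\gamma+1}\left[\epsilon\,\frac{\gamma+1}{\gamma-1}+S
+\frac d2\sqrt{\frac{\gamma+1}{2(\gamma-1)}}+o(1)\right]^{1+d/2}.
\label{Ncr}
\end{equation}

The GS thresholds of Ref. \cite{SM} correspond to the first term in the
bracket of Eq. (\ref{Ncr}). The correction is substantial. For the 2D GS
with $\gamma=2$ and $\epsilon=1$, the TFA gives $\mu^{\rm(cr)}=2$, whereas
the true value lies between $3$ and $2+\sqrt{3/2}<3.23$.

\section{Instability of symmetry-broken 2D vortex states}

\subsection{Instability at an arbitrary strength of the linear coupling}

We perturb a vortex in the azimuthal channel $n$:
\begin{equation*}
\phi_j=e^{-i\mu t+iS\theta}\left[\varphi_j+u_j(r)e^{-in\theta-i\omega t}
+v_j^*(r)e^{in\theta+i\omega^*t}\right].
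\end{equation*}
It suffices to take $n\geq0$. The columns $u$ and $v$ obey the Bogoliubov
equations
\begin{gather}
(H_{S-n}+W)u+Cv=\omega u,\qquad (H_{S+n}+W)v+Cu=-\omega v,  \label{BdG}\\
C=\begin{pmatrix}\varphi_1^2&\gamma\varphi_1\varphi_2\\
\gamma\varphi_1\varphi_2&\varphi_2^2\end{pmatrix},\qquad
W=C-\mu+\begin{pmatrix}\varphi_1^2+\gamma\varphi_2^2&-\epsilon\\
-\epsilon&\varphi_2^2+\gamma\varphi_1^2\end{pmatrix}.  \notag
\end{gather}
The vortex is \textit{spectrally stable} if all eigenvalues $\omega$ are
real. Otherwise it is \textit{unstable}: the coefficients are real, so
nonreal eigenvalues come in conjugate pairs, and one mode grows
exponentially.

Fix $\epsilon>0$ and $S\geq1$, and follow the symmetric vortex along the
critical curve $\gamma=\gamma^{\rm(cr)}(N)$. For $n=1$, and for
perturbations which have opposite signs in the two components, Eq.
(\ref{BdG}) states that zero is an eigenvalue of
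\begin{equation}
\mathcal T(\omega)=\begin{pmatrix}K_{S-1}-\omega&-k\rho\\
-k\rho&K_{S+1}+\omega\end{pmatrix},\qquad
K_l=H_l+(1-k)\rho-\nu+2\epsilon .
\end{equation}
As in the graphical Krein-signature method \cite{KM}, we study the lowest
eigenvalue $\chi(\omega,N)$ of $\mathcal T$ for real $\omega$.

The off-diagonal entries are negative. By the Perron-Frobenius argument,
$\chi$ is simple, hence analytic, and both components of its eigenfunction
$(u,v)$ are positive. The vector $(u,-v)$ is thus not proportional to
$(u,v)$, and second-order perturbation theory gives
$\partial_\omega^2\chi<0$. Trial vectors with a single nonzero component
show that
\begin{equation}
\chi\leq\min\{\lambda_1(K_{S-1})-\omega,\ \lambda_1(K_{S+1})+\omega\}
\leq\tfrac12\left[\lambda_1(K_{S-1})+\lambda_1(K_{S+1})\right].
\label{chi}
\end{equation}
So $\chi$ has a unique nondegenerate maximum, $\chi_*(N)$, attained at some
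$\omega_*(N)$, and both are analytic in $N$. We now show that $\chi_*$
changes sign.

By Eq. (\ref{Lambda}), the critical curve passes through $\gamma=3$ at the
norm $N_3$ for which $\nu=S+1+2\epsilon$, and $\gamma^{\rm(cr)}<3$ for
$N>N_3$. At $N=N_3$, the quadratic form of $\mathcal T(-1)$ is
\begin{equation*}
(u,(H_{S-1}-E_{S-1})u)+(v,(H_{S+1}-E_{S+1})v)+\frac12\int\rho\,(u-v)^2 .
\end{equation*}
All three terms are nonnegative. They vanish together only if $u\propto
r^{S-1}e^{-r^2/2}$, $v\propto r^{S+1}e^{-r^2/2}$ and $u=v$, i.e., if
$u=v=0$. Therefore $\chi_*(N_3)>0$.

At $N\to\infty$ we have $\nu\to\infty$. We test $K_l\leq
H_l+\rho-\nu+2\epsilon$ with $wf$, where $f$ is compactly supported in
$r>0$. Equation (\ref{flat}) gives
\begin{equation}
\limsup_{N\to\infty}\lambda_1(K_l)\leq2\epsilon+
\frac{\int\left[f'^2+(l^2-S^2)f^2/r^2\right]}{2\int f^2}.
\end{equation}
For $l=S+1$ this is a finite upper bound. For $l=S-1$ the numerator is
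negative if $f$ is a sufficiently slowly varying function of $\ln r$.
Contracting such an $f$ towards the origin leaves the numerator unchanged
and makes the denominator arbitrarily small. Hence
$\lambda_1(K_{S-1})\to-\infty$, and $\chi_*\to-\infty$ by Eq. (\ref{chi}).

Let $N_*>N_3$ be the largest zero of $\chi_*$. Near $(\omega_*,N_*)$ the
simple eigenvalue $\chi$ extends analytically to complex $\omega$, in the
form
\begin{equation*}
\chi=\chi_*-b\,(\omega-\omega_*)^2\left[1+O(\omega-\omega_*)\right],
\qquad b>0 .
\end{equation*}
For $N$ slightly above $N_*$ we have $\chi_*<0$, so $\chi$ vanishes at
\begin{equation}
\omega=\omega_*\pm i\sqrt{|\chi_*|/b}+O(\chi_*).
\end{equation}
These are nonreal eigenvalues of Eq. (\ref{BdG}).

The operator in Eq. (\ref{BdG}) has compact resolvent. By Section 2.3, its
coefficients $C$ and $W$ vary continuously in $L^\infty$ along the
fundamental branch, including at the bifurcation. An isolated nonreal
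eigenvalue therefore persists under small changes of $N$ and $\gamma$. This
proves the third result.

\textbf{Theorem 3.} \textit{For every $\epsilon>0$ and every $S\geq1$,
there is an arc of the curve $\gamma=\gamma^{\rm(cr)}(N)$, lying at
$1<\gamma<3$, with an open neighborhood in the $(N,\gamma)$ plane in which
the fundamental vortices are unstable. In particular, unstable
symmetry-broken vortices with $S=1$ exist for every value of the mass $m$
of Ref. \cite{SM}, including $m=1$.}

For $S=1$, the mode responsible for the instability fills the vortex core
with opposite signs in the two components. It thus shifts their phase
singularities in opposite directions, as in a vortex molecule \cite{KTU}.

\subsection{The explicit stability condition for $S=1$ at weak coupling}

Fix $\gamma>1$ and $R_0\in(0,1)$, and let $\epsilon\to0$ with
\begin{equation}
g\equiv\frac{N}{4\pi}=\frac{2\epsilon}{(\gamma-1)\sqrt{1-R_0^2}} .
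\label{weak}
\end{equation}
Let $f_l=(\pi l!)^{-1/2}r^le^{-r^2/2}$. We will need the integrals
\begin{equation}
4\pi\int f_1^2\left\{f_1^2,\ f_0^2,\ f_2^2,\ f_0f_2\right\}
=\left\{1,\ 1,\ \tfrac34,\ \tfrac{1}{\sqrt2}\right\}.  \label{overlap}
\end{equation}

The minimal energy per particle is $2+O(\epsilon)$. In view of the spectral
gap of $H_1$, along a subsequence $\varphi_j/\sqrt N\to z_jf_1$ in the
energy norm, with $z_1\geq z_2\geq0$ and $z_1^2+z_2^2=1$. The stationary
equations make the convergence uniform. The unit vector $z$ minimizes the
first-order energy,
\begin{equation*}
\tfrac14g\left[\gamma+1-(\gamma-1)R^2\right]-\epsilon\sqrt{1-R^2},\qquad
R=z_1^2-z_2^2 .
\end{equation*}
Its only minimum is at $R=R_0$, so the whole family converges. It follows
that $\epsilon/g=(\gamma-1)z_1z_2$, and projection of the stationary
equations onto $f_1$ gives $\mu=2+g+o(g)$. In particular, $C$ and $W+2$ are
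$O(\epsilon)$ in $L^\infty$.

Write Eq. (\ref{BdG}) as $\mathcal LX=\omega\Sigma X$, where $X=(u,v)$,
$\Sigma={\rm diag}(1,-1)$, and $\mathcal L$ is self-adjoint. A nonreal
$\omega$ requires
\begin{equation}
(X,\Sigma X)=(X,\mathcal LX)=0 .  \label{null}
\end{equation}
For $n=0$, Eq. (\ref{ident}) gives $\mathcal L\geq0$. Then Eq. (\ref{null})
would imply $\mathcal LX=0$, so all $\omega$ are real. For $n\geq2$,
$\mathcal L+\Sigma\geq1-O(\epsilon)$ uniformly in $n$, which excludes Eq.
(\ref{null}).

For $n=1$, each $\omega$ is within $O(\epsilon)$ of an odd integer. Unless
this integer is $-1$, Eq. (\ref{BdG}) makes one of $u$, $v$ smaller than
the other by a factor $O(\epsilon)$, and Eq. (\ref{null}) fails again.

Only four eigenvalues remain. They are $\omega=-1+g[\xi+o(1)]$, with $u$
asymptotically proportional to $f_0$ and $v$ to $f_2$. To find $\xi$, let
$\hat C$ be the matrix $C$ with $\varphi_j$ replaced by $z_j$, and let
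$\Pi=1-zz^T$. One checks directly that
\begin{equation*}
\hat C+\gamma\Pi={\rm diag}(z_1^2+\gamma z_2^2,\ z_2^2+\gamma z_1^2),\qquad
\hat C+\Pi=\begin{pmatrix}1&\epsilon/g\\ \epsilon/g&1\end{pmatrix}.
\end{equation*}
With Eq. (\ref{overlap}), first-order degenerate perturbation theory gives
\begin{equation}
\det\begin{pmatrix}\hat C+\alpha_0\Pi-\xi&\hat C/\sqrt2\\
\hat C/\sqrt2&\hat C/2+\alpha_2\Pi+\xi\end{pmatrix}=0,\qquad
\alpha_0=\gamma-1,\quad\alpha_2=\frac{3\gamma}{4}-1 .  \label{det}
\end{equation}

Put $t=(\gamma-1)(1-R_0^2)/2$. In the basis made of $z$ and its normal,
$\Pi={\rm diag}(0,1)$, the diagonal entries of $\hat C$ are $1+t$ and $-t$,
and $\det\hat C=-t(\gamma+1)/2$. The coefficients multiplying $\hat C$ in
Eq. (\ref{det}) form a matrix of rank one. Hence the determinant equals
$\xi^2(\xi-\alpha_0)(\xi+\alpha_2)\det(1+\hat C\Gamma)$, where
\begin{equation*}
\Gamma={\rm diag}\left(-\frac1{2\xi},\ \frac1{\alpha_0-\xi}
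+\frac1{2(\alpha_2+\xi)}\right).
\end{equation*}
This is $\xi P(\xi)$, with
\begin{equation*}
P=\left(\xi-\frac{1+t}{2}\right)(\xi-\alpha_0)(\xi+\alpha_2)
+\frac t2\left(\xi-\frac{\gamma+1}{4}\right)(\xi+\alpha_0+2\alpha_2).
\end{equation*}
As $P$ is linear in $R_0^2$, it is determined by its values at $R_0=1$ and
$R_0=0$:
\begin{eqnarray}
P(\xi)&=&R_0^2\left(\xi-\frac12\right)(\xi-\gamma+1)
\left(\xi-1+\frac{3\gamma}{4}\right)  \notag\\
&&+(1-R_0^2)\left(\xi-\frac{\gamma+1}{4}\right)
\left(\xi^2-\frac\xi4+\frac{(\gamma-1)(2-\gamma)}{8}\right).  \label{P}
\end{eqnarray}

Nonreal roots of $P$ produce nonreal $\omega$ at small $\epsilon$. Simple
real roots of $\xi P(\xi)$ produce real $\omega$, by the conjugation
symmetry. The root $\xi=0$ belongs to the center-of-mass oscillation, which
is an exact solution of Eq. (\ref{BdG}):
\begin{equation*}
\omega=-1,\qquad u_j,v_j=\varphi_j'\pm(r+1/r)\varphi_j .
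\end{equation*}
So, even if a simple root of $P$ coincides with $\xi=0$, the two respective
eigenvalues cannot form a nonreal pair.

The quadratic factor in Eq. (\ref{P}) has nonreal roots exactly for
$\gamma_-<\gamma<\gamma_+$, where
\begin{equation}
\gamma_\pm=\frac32\pm\frac{\sqrt2}{4}\qquad
(\gamma_-\approx1.146,\quad\gamma_+\approx1.854).
\end{equation}
These roots stay nonreal for small $R_0$. Now let $\gamma\geq\gamma_+$. At
$\xi=1/8$ the first line of Eq. (\ref{P}) is positive and the second is
nonnegative. At $\xi=(\gamma+1)/4$ the first line is negative and the
second vanishes. The monic cubic $P$ then has three distinct real roots. We
have obtained the last result.

\textbf{Theorem 4.} \textit{Fix $\gamma>1$ and $0<R_0<1$, and take $N$ from
Eq. (\ref{weak}). At $\epsilon\to0$, the asymmetry of the fundamental
vortex with $S=1$ tends to $R_0$. For all sufficiently small $\epsilon$,
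the vortex is unstable if the discriminant of cubic (\ref{P}) is negative,
and spectrally stable if it is positive. The former holds for
$\gamma_-<\gamma<\gamma_+$ and small $R_0$. The latter holds for
$\gamma\geq\gamma_+$ and every $R_0$.}

The instability is not restricted to weak asymmetry. For $\gamma=5/4$ and
$R_0=1/\sqrt2$, the substitution $x=16\xi$ turns $P$ into a multiple of
$x^3-13x^2+43x-43$, whose discriminant is $-688$. This unstable vortex
carries about $85\%$ of its norm in one component.

\section{Conclusion}

We have given an exact account of SSB in the HO-trapped system with linear
coupling and dominant cross-repulsion. For GSs in up to three dimensions,
and for 2D vortices of all charges, the increase of $\gamma$ at a fixed
norm leads to exactly one symmetry-breaking transition of the fundamental
state, which is always supercritical. The key step is the universal bound
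(\ref{compr}) on the local compressibility. The critical chemical potential
exceeds the TFA value by a zero-point term, for which we found sharp bounds
in the case of the GSs, and both limiting values for every $S$.

While the asymmetric GSs are always stable, the unitary vortices have a
region of instability at every strength of the linear coupling. At weak
coupling this region is given by Eq. (\ref{P}), and the optical value
$\gamma=2$ lies on its stable side.

Some questions remain. Theorem 3 does not locate the unstable region at
$\epsilon=1$, so it need not include the particular solutions simulated in
Ref. \cite{SM}. It would be useful to map that region, and to follow the
nonlinear development of the instability. Monotonicity of
$\gamma^{\rm(cr)}$ as a function of $N$ follows from our estimates in 1D
and 2D only where $\gamma^{\rm(cr)}>5/3$. Finally, the gap solitons
considered in Ref. \cite{SM} do not minimize the energy, and they require a
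different method.

\end{document}
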